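\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bb}{\mathbf b}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HH}{\mathbf H}
\DeclareMathOperator*{\osc}{osc}

\title[Linearized parabolic Monge-Amp\`ere equations]{Failure of the parabolic Caffarelli-Guti\'errez theorem, and H\"older estimates without doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{35K96, 35K65, 35B65, 35B45}
\keywords{Linearized Monge-Amp\`ere equation, parabolic Monge-Amp\`ere equation, H\"older estimate, discontinuous solution, drift}

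\begin{abstract}
The Caffarelli-Guti\'errez theorem gives H\"older estimates for the linearized Monge-Amp\`ere equation from two-sided bounds on the Monge-Amp\`ere measure alone. We show that its parabolic analogue is false in every dimension $n\geq2$. There is a strictly convex function with $\lambda\leq-u_t\det D^2u\leq\Lambda$ whose linearized equation has a bounded discontinuous solution. The same happens for $v_t=U^{ij}D_{ij}v$ when $\det D^2u$ is pinched at each time. We then prove a substitute: the oscillation of solutions decays on every parabolic section on which one affine invariant number is bounded. This allows measurable coefficients and drifts, assumes nothing at smaller scales, and uses no covering argument.
\end{abstract}
\maketitle

\section{Introduction and statements of the main results}

This paper concerns the interior regularity of solutions $v$ of the linearized parabolic Monge-Amp\`ere equation
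\begin{equation}\label{LK}
\cL_uv:=u^{ij}D_{ij}v+\frac{v_t}{u_t}=0 .
\end{equation}
Here $u(x,t)$ is a \emph{potential}, meaning that $D^2u>0$ and $u_t<0$. The symbol $D$ refers to $x\in\R^n$, the matrix $(u^{ij})$ is the inverse of $D^2u$, and repeated indices are summed. The operator $\cL_u$ is the linearization of $\log(-u_t\det D^2u)$. The expression $-u_t\det D^2u$ was introduced by Krylov \cite{K}; it underlies the parabolic Aleksandrov maximum principle \cite{T1} and the Gauss curvature flow \cite{T2}. The natural structure condition is
\begin{equation}\label{pinch}
0<\lambda\leq-u_t\det D^2u\leq\Lambda .
\end{equation}
We also treat the other natural parabolic model, in which $(U^{ij})$ is the cofactor matrix of $D^2u$:
\begin{equation}\label{LH}
v_t=U^{ij}D_{ij}v,\qquad u(\cdot,t)\text{ convex},\qquad\lambda\leq\det D^2u\leq\Lambda .
\end{equation}

In the elliptic case, Caffarelli and Guti\'errez \cite{CG} proved that solutions of $U^{ij}D_{ij}v=0$ obey an interior H\"older estimate as soon as $u$ is strictly convex and $\lambda\leq\det D^2u\leq\Lambda$. This is the basic tool for fourth order equations of Monge-Amp\`ere type, because it turns determinant bounds into regularity. It is used in this way for the affine Bernstein problem \cite{TW}. Kim, Le, Wang and Zhou \cite{KLWZ} use a version with drifts to solve singular Abreu equations in higher dimensions.

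The theorem of \cite{CG} is the affine invariant counterpart of the theorems of De Giorgi-Nash-Moser and Krylov-Safonov \cite{KS}. Both of those hold for parabolic equations, with no regularity of the coefficients in time. One therefore expects a parabolic Caffarelli-Guti\'errez theorem under \eqref{pinch} or \eqref{LH}. We show that there is none, and we give a hypothesis that restores it.

\subsection{Previous results and difficulties}
The elliptic theory has been extended to doubling measures by Maldonado \cite{Ma}, to measurable coefficients and drifts by Le \cite{Le}, and to right-hand sides in divergence form by Cui, Gu, Le, Wang and Zhou \cite{CGLWZ}. For periodic measures, which need not be doubling, Jin, Li, Tran and Tu \cite{JLTT} obtained a Harnack inequality with an error term on large sections.

All parabolic results known to us restrict the time dependence of the potential. Huang \cite{H} proved the Harnack inequality for time-independent potentials, and Tang and Zhang \cite{TZ} studied higher regularity in that setting. The Liouville theorems of Guti\'errez and Huang \cite{GH} and of Zhang and Bao \cite{ZB} assume that $-u_t$ lies between two positive constants. Under such restrictions a parabolic section is comparable to a cylinder over an elliptic section, and the usual covering arguments apply.

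The difficulty is that \eqref{pinch} controls only a product. As we shall see, it allows a section of $u$ to consist of a wide, short-lived cap on a long, thin stem.

\subsection{Statements of the main results}
Our first theorem concerns \eqref{LK}.

\begin{thm}[Discontinuous solutions of the linearized parabolic Monge-Amp\`ere equation]\label{thm1}
Let $n\geq2$. There are constants $0<\lambda<\Lambda$ and $t_*<0$, and functions $u,v$, with the following properties.
\begin{enumerate}
\item[(i)] $u\in C(\overline{B_1}\times[-1,0])$, and $u(\cdot,t)$ is strictly convex for every $t\in[-1,0]$. For $t<0$, $u$ is a smooth potential satisfying \eqref{pinch}, and also $D^2u\leq\Lambda I$ and $-u_t\geq\lambda$.
\item[(ii)] $v$ is smooth in $B_1\times(t_*,0)$, $0\leq v\leq1$, and $\cL_uv=0$.
\item[(iii)] For all $t\in(t_*,0)$, we have $v(0,t)\leq\frac14$ and $v(|t|^{1/200}e_1,t)\geq\frac34$.
\end{enumerate}
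In particular, $v$ has no limit at $(0,0)$.
\end{thm}

\begin{rem}
The functions $u(x,t-\e)$ are smooth up to $t=0$. They satisfy \eqref{pinch} with the same constants, and they have a common modulus of continuity and a common modulus of strict convexity. Yet the solutions $v(x,t-\e)$ have no common modulus of continuity at $(0,0)$. So the a priori estimate fails for smooth data, as does any form of the Harnack inequality that would imply it.
\end{rem}

The second model fails as well.

\begin{thm}[Discontinuous solutions for time-dependent Monge-Amp\`ere potentials]\label{thm2}
Let $n\geq2$. There are constants $0<\lambda<\Lambda$, times $t_j\uparrow0$, points $x_j\to0$, and functions $u,v$ on $\R^n\times[t_1,0)$ with the following properties. The function $v$ is continuous, $0\leq v\leq1$, and $|u-|x|^2/2|\leq\Lambda$. On each $\R^n\times[t_j,t_{j+1})$, both functions are smooth and satisfy \eqref{LH}. Finally,
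\[v(0,t_j)\geq\tfrac34\quad\text{and}\quad v(x_j,t_j)\leq\tfrac14\qquad\text{for all }j.\]
\end{thm}

We turn to the positive result. Let $u$ be a potential of class $C^2$ in $(x,t)$ on a closed cylinder over a bounded convex domain. For $z_0=(x_0,t_0)$, let $\ell_0$ be the affine function tangent to $u(\cdot,t_0)$ at $x_0$, and put
\[Q_h=\{(x,t):t\leq t_0,\ u(x,t)<\ell_0(x)+h\},\qquad S_h=\{x:(x,t_0)\in Q_h\}.\]
The section $Q_h$ is \emph{interior} if its closure avoids the parabolic boundary of the cylinder. Define
\begin{equation}\label{mass}
d\mu=-u_t\det D^2u\,dx\,dt,\qquad\fm(Q_h)=\frac{|S_h|\,\mu(Q_h)}{h^{n+1}} .
\end{equation}
The \emph{mass} $\fm$ is unchanged by affine maps of $x$, by rescaling $u$ and $h$ together, and by reparametrizing time. We consider operators with measurable coefficients
\begin{equation}\label{L}
Lv=a^{ij}D_{ij}v+a^0\frac{v_t}{u_t}+\bb\cdot Dv,\qquad
\nu^{-1}(u^{ij})\leq(a^{ij})\leq\nu(u^{ij}),\quad\nu^{-1}\leq a^0\leq\nu .
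\end{equation}

\begin{thm}[Oscillation decay from a mass bound at one scale]\label{thm3}
Let $Q_h$ be an interior section of a potential $u$. Assume that $\fm(Q_h)\leq K$ and that $h\bb$ takes values in $K(S_h-S_h)$. If $v\in C^2(\overline{Q_h})$ solves $Lv=g$ in $Q_h$, then
\[\osc_{Q_{h/2}}v\leq\theta\osc_{Q_h}v+C\Big(|S_h|\int_{Q_h}|g|^{n+1}\,d\mu\Big)^{\frac1{n+1}},\]
where $\theta\in(0,1)$ and $C$ depend only on $n$, $\nu$ and $K$.
\end{thm}

Nothing is assumed about the distribution of $\mu$ inside $Q_h$. In particular, $\mu$ need not be doubling, and its density may be arbitrarily large or small. By Theorem \ref{thm1}, the bound on $\fm$ cannot be replaced by \eqref{pinch}.

\begin{cor}[H\"older estimates with drifts]\label{cor}
Let $Q_{h_0}$ be an interior section on which \eqref{pinch} holds, $|Du|\leq K$ and $|\bb|\leq K$. Assume that either
\begin{enumerate}
\item[(i)] $u$ is convex in $(x,t)$ jointly, or
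\item[(ii)] $\lambda\leq-u_t\leq\Lambda$.
\end{enumerate}
If $v\in C^2(\overline{Q_{h_0}})$ solves $Lv=g$, then
\[\osc_{Q_h}v\leq C\Big(\frac h{h_0}\Big)^\alpha\Big(\osc_{Q_{h_0}}v+h_0\|g\|_{L^\infty}\Big)\qquad\text{for }0<h\leq h_0,\]
where $\alpha>0$ and $C$ depend only on $n,\lambda,\Lambda,\nu$ and $K$.
\end{cor}

Case (ii) is the setting of the earlier works mentioned above. Case (i) requires no lower bound on $-u_t$, and the constants do not involve an upper bound.

\subsection{On the proofs of the main results}
For Theorem \ref{thm1} we start, in the plane, from $(-t)^{1/3}|x|^{4/3}$. This is a multiple of the separable solution of Krylov's equation noted in \cite{GH}. We use it in the wedge $|t|^{1/2}\ll|x|\ll|t|^{1/200}$, and join it to a smooth core on one side and to a strictly convex profile on the other. In logarithmic variables, $\cL_u$ is then a one-dimensional diffusion in a widening strip.

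This diffusion drifts toward the core, which by itself would produce no discontinuity. We therefore multiply the potential by a bounded travelling wave. The wave preserves \eqref{pinch}, but it carries the diffusion along with it, as in a Brownian ratchet. The speed of the wave lies between the speeds of the two edges of the strip. Each edge then traps the diffusion and keeps its own value of $v$.

For Theorem \ref{thm2} we rapidly rotate a variant of X.-J. Wang's examples \cite{W}. The averaged equation diffuses slowly in a small disc and very fast just outside it. We repeat this on a sequence of scales.

For Theorem \ref{thm3} we use contact sets, as in \cite{Ca,Sa,Le}, with the parabolic Legendre map of \cite{K,T1}. The usual measure estimate loses a constant factor, which is then recovered by a covering argument. We instead apply the pigeonhole principle to the size of the $2$-jet of $v$. This selects an opening for which the measure estimate loses almost nothing. For uniformly elliptic and uniformly parabolic equations, proofs without coverings were given by Mooney \cite{Mo} and Sen \cite{Se}. Mooney's mechanism, a geometric growth of contact sets, is different from ours.

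\medskip
Section \ref{sec2} constructs the potentials. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. Section \ref{sec6} contains further remarks and the proof of Corollary \ref{cor}. We write $f\approx g$ when $f/g$ lies between two positive constants.

\section{Two families of pinched potentials}\label{sec2}

It is enough to prove Theorems \ref{thm1} and \ref{thm2} for $n=2$. For $n\geq3$, write $x=(x',x'')\in\R^2\times\R^{n-2}$ and take $u(x',t)+|x''|^2/2$ and $v(x',t)$. Accordingly, $n=2$ in Sections \ref{sec2}--\ref{sec4}.

\subsection{A potential modulated by a travelling wave}
Fix a smooth $1$-periodic function $\psi_0$ such that
\[-\tfrac16\leq\psi_0'\leq\tfrac53,\qquad\psi_0'=\tfrac53\ \text{ on an open interval }J .\]
Let $\psi(\zeta)=W\psi_0(\zeta/W)$, where $W$ is so large that $|\psi''|\leq1/324$. One more lower bound on $W$ is imposed in Section \ref{sec3}. For $|x|\leq1$ and $\tau=-t\in[0,1]$, set
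\[\rho=(|x|^2+\tau)^{1/2},\qquad T=\tau+\rho^{200},\qquad p=\log\rho,\qquad\sigma=\log\tau,\]
and define
\begin{equation}\label{u}
u=\rho^{4/3}\,T^{1/3}\,e^{\psi(\zeta)},\qquad\zeta=p-\tfrac1{50}\log T,\qquad u(0,0)=0 .
\end{equation}
We need the following periodic functions of one variable:
\[A_0=\tfrac43+\psi',\qquad B_0=\tfrac13-\tfrac1{50}\psi',\qquad
\fd_0=\frac{B_0}{A_0^2-A_0+\psi''},\qquad\fe_0=\frac{B_0}{A_0}-\fd_0 .\]
Note that $\frac76\leq A_0\leq3$ and $0.3\leq B_0\leq0.34$.

\begin{lem}[The potential and its linearized operator]\label{lemu}
The function \eqref{u} satisfies Theorem \ref{thm1}(i). For $\tau>0$ and any smooth function $V(p,\sigma)$, the quantity $\cL_uV$ is a positive multiple of
\[\cN V=V_\sigma+\fd V_{pp}+\fe V_p ,\]
where $\fd$ and $\fe$ are bounded. Moreover, wherever $\e:=\tau\rho^{-2}+\rho^{200}\tau^{-1}\leq1$,
\begin{equation}\label{approx}
\fd=\fd_0(\xi)+O(\e),\qquad\fe=\fe_0(\xi)+O(\e),\qquad\text{with }\xi=p-\tfrac{\sigma}{50}.
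\end{equation}
The constants may depend on $W$.
\end{lem}

\begin{proof}
Put $\omega=\rho^{200}/T$ and $\kappa=|x|^2/\rho^2$; both lie in $[0,1]$. If $V$ is a function of $(p,\tau)$, then its spatial Hessian has the tangential and radial eigenvalues
\begin{equation}\label{eig}
\frac{V_p}{\rho^2}\quad\text{and}\quad\frac{\kappa V_{pp}+(1-2\kappa)V_p}{\rho^2},
\qquad\text{while}\qquad-V_t=V_\tau+\frac{V_p}{2\rho^2}.
\end{equation}
Here $V_\tau$ is taken at fixed $p$.

We have $\p_p\log T=200\omega$ and $\omega_p=200\omega(1-\omega)$. With $A_0$, $B_0$ and $\psi''$ evaluated at $\zeta$, it follows that
\begin{gather*}
\p_\tau\log u=B_0/T,\qquad A:=\p_p\log u=A_0+200\omega B_0,\\
A_p=\psi''(1-4\omega)^2+200^2B_0\,\omega(1-\omega).
\end{gather*}
Hence $A\geq\frac76$, and
\[\Gamma:=A^2-A+A_p\geq\tfrac7{36}-\tfrac9{324}=\tfrac16 .\]
Define
\[P=\kappa\Gamma+(1-\kappa)A,\qquad B=B_0+\frac{AT}{2\rho^2}.\]
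Since $T\leq C\rho^2$, we have $A\approx P\approx B\approx1$. By \eqref{eig}, the eigenvalues of $D^2u$ are $uA/\rho^2$ and $uP/\rho^2$, and $-u_t=uB/T$. Therefore
\[-u_t\det D^2u=\frac{u^3}{\rho^4T}\,ABP=e^{3\psi}ABP\approx1 .\]
Also $u/\rho^2\approx(T/\rho^2)^{1/3}\leq C$ and $u/T\approx(\rho^2/T)^{2/3}\geq1/C$. These formulas hold at every point except $(0,0)$, where $u$ is continuous. So $u(\cdot,0)$ is convex with positive definite Hessian off the origin, and is strictly convex. This proves (i).

Next, \eqref{eig} gives
\[u\,\cL_uV=\frac{\kappa V_{pp}+(1-2\kappa)V_p}{P}+\frac{V_p}A+\frac TB\Big(V_\tau+\frac{V_p}{2\rho^2}\Big).\]
Multiply by $(1-\omega)B=\tau B/T$. The result is $\cN V$, with
\[\fd=\frac{(1-\omega)B\kappa}P,\qquad
\fe=(1-\omega)B\Big(\frac{1-2\kappa}P+\frac1A\Big)+\frac{\tau}{2\rho^2}.\]
These are bounded. If $\e\leq1$, then $\omega$, $1-\kappa$ and $\zeta-\xi$ are $O(\e)$, and
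\[T/\rho^2=\tau\rho^{-2}(1+\rho^{200}\tau^{-1})\leq2\e .\]
This gives \eqref{approx}.
\end{proof}

\subsection{Convex functions with elliptical level sets}
For a function $w$ on $\R^2$, let $w_\varphi$ be its composition with the rotation by the angle $\varphi$. Let $\bar w$ be the mean of $w_\varphi$ over $\varphi$; it is a radial function.

\begin{lem}[Pinched functions with prescribed rotational mean]\label{lemw}
There is an absolute constant $R_0$ with the following property. For each $\varrho\in(0,1)$ there is a smooth convex function $w$ on $\R^2$ such that $w=|x|^2/2$ for $|x|\leq\varrho/R_0$ and for $|x|\geq R_0$, and
\begin{equation}\label{m}
\det D^2w\approx1,\qquad m(r):=\frac{\bar w'(r)}r\approx\max\Big\{1,\ \min\big\{(r/\varrho)^4,\ r^{-1/2}\big\}\Big\},
\end{equation}
with absolute constants.
\end{lem}

\begin{proof}
Let $s_0\geq0$ be the tent function supported on $[\log(\varrho^2/2),\log(1/2)]$ with slopes $\frac13$ and $-\frac16$. Mollify it at a fixed large scale. This gives a smooth function $s\geq0$ with
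\[|s-s_0|\leq C,\qquad-\tfrac16\leq s'\leq\tfrac13,\qquad|s''|\leq\tfrac1{72}.\]
Define $w$ by letting $\{w=h\}$ be the ellipse with semi-axes $\sqrt{2h}\,e^{s(\log h)}$ in $x_1$ and $\sqrt{2h}\,e^{-s(\log h)}$ in $x_2$. Both semi-axes have positive derivative in $h$. Thus $w$ is smooth, and it equals $|x|^2/2$ in the stated regions.

\emph{Step 1: The determinant.} Let $H(\varphi,h)$ be the support function of $\{w\leq h\}$. With $N=(\cos\varphi,\sin\varphi)$, the point of $\{w=h\}$ with normal $N$ is $HN+H_\varphi N_\varphi$, and $Dw=N/H_h$ there. Dividing the Jacobians of these two maps of $(\varphi,h)$ gives
\[\det D^2w=\frac{-H_{hh}}{H_h^4\,(H+H_{\varphi\varphi})}.\]
A unimodular diagonal map and a quadratic rescaling preserve $\det D^2w$, and change $s$ only by a translation and an additive constant. So we may assume that at the level considered $h=\frac12$ and $s=0$. With $c=\cos2\varphi$, we then have $H=1$ and
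\[h\p_h\log H=\tfrac12+s'c,\qquad(h\p_h)^2\log H=s''c+2s'^2(1-c^2).\]
Consequently
\[\det D^2w=\frac{\frac14-s'^2(2-c^2)-s''c}{4(\frac12+s'c)^4}.\]
The numerator lies in $[\frac1{72},\frac{19}{72}]$, and $\frac12+s'c\in[\frac16,\frac56]$. Hence $\det D^2w\approx1$. Since the level curves have positive curvature, $D^2w>0$.

\emph{Step 2: The mean.} Let $h(r)$ be the level whose minor semi-axis is $r$. Then $\frac32\leq rh'/h\leq6$, and $h(|x_2|)\leq w(x)\leq h(|x|)$. So $\bar w(r)\approx h(r)$. By convexity, $\bar w(r)\leq r\bar w'(r)\leq\bar w(2r)$. It follows that
\[m(r)\approx\frac{h(r)}{r^2}=\tfrac12e^{2s(\log h(r))}.\]
If $s$ is replaced by $s_0$, then $e^{2s(\log h(r))}$ equals the maximum in \eqref{m} exactly. This replacement changes $\log h(r)$ by a bounded amount, because $\frac12-s'\geq\frac16$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

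Let $u$ be given by \eqref{u}. It remains to construct $v$. Time increases as $\sigma$ decreases, and a supersolution is a function with $\cN V\leq0$.

\emph{Step 1: Two supersolutions of the model equation.} Let $\cN_0=\p_\sigma+\fd_0(\xi)\p_p^2+\fe_0(\xi)\p_p$. We claim that
\begin{equation}\label{de}
0<\fd_0\leq3,\qquad\fe_0\leq\tfrac18,\qquad\fd_0=\fe_0=\tfrac1{20}\ \text{ when }\xi/W\in J+\mathbb Z .
\end{equation}
The first bound follows from $A_0^2-A_0+\psi''\geq\frac16$. If $A_0\leq2$, then $A_0^2-A_0+\psi''\leq A_0+\frac1{324}$, so $\fe_0\leq\frac1{324}$. If $2\leq A_0\leq3$, then $\fe_0\leq0.34(\frac12-\frac1{6.01})<\frac18$. Finally, on $J+\mathbb Z$ we have $A_0=3$, $B_0=\frac3{10}$ and $\psi''=0$. This proves \eqref{de}.

Fix a smooth $1$-periodic function $y_0$, supported in $J+\mathbb Z$, with $0\leq y_0\leq\frac12$ and with mean $\beta>0$. Put $y(\xi)=y_0(\xi/W)$, and define
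\[G_1=\exp\Big(-\int_0^\xi y-\frac{\beta\sigma}{100}\Big),\qquad
G_2=\exp\Big(\frac1{48}\Big(p-\frac\sigma4\Big)\Big).\]
By \eqref{de},
\[\frac{\cN_0G_1}{G_1}=y\Big(\frac1{50}+\frac y{20}-\frac1{20}\Big)-\frac{y'}{20}-\frac\beta{100}
\leq\frac{\|y_0'\|_{L^\infty}}{20W}-\frac\beta{100}.\]
We now fix $W$ so large that the right-hand side is negative. Similarly,
\[\frac{\cN_0G_2}{G_2}\leq\frac1{48}\Big(-\frac14+\frac3{48}+\frac18\Big)<0 .\]
Since $y$ is periodic with mean $\beta$, we also have
\begin{equation}\label{G1}
G_1\approx\exp\Big(-\beta\Big(p-\frac\sigma{100}\Big)\Big).
\end{equation}

\emph{Step 2: Barriers for the true equation.} The first and second derivatives of $G_i$ are $O(G_i)$, and $\e=e^{\sigma-2p}+e^{200p-\sigma}$. By \eqref{approx} and Step 1, there is a constant $R$ such that
\begin{equation}\label{wedge}
\cN G_1\leq0\ \text{ and }\ \cN G_2\leq0\qquad\text{when }\ \frac\sigma2+R\leq p\leq\frac\sigma{200}-R .
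\end{equation}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Set
\[H_1=\chi\Big(\frac\sigma{200}-R-p\Big)G_1,\qquad H_2=\chi\Big(p-\frac\sigma2-R\Big)G_2 .\]
Where the first cutoff varies, $p=\sigma/200+O(1)$, so $G_1\leq C\tau^{\beta/200}$ by \eqref{G1}. Where the second varies, $G_2\leq C\tau^{1/192}$. Put $\delta=\beta/200$, which is less than $1/192$. As $\fd$ and $\fe$ are bounded, \eqref{wedge} shows that, for small $\tau$,
\begin{equation}\label{NH}
\cN H_1\leq C_0\tau^\delta\ \text{ in }\{p\geq\sigma/8\},\qquad
\cN H_2\leq C_0\tau^\delta\ \text{ in }\{p\leq\sigma/8\}.
\end{equation}
By \eqref{G1} and the definition of $G_2$, for small $\tau$ we also have
\begin{equation}\label{big}
H_1\geq1\ \text{ in }\{p\leq\sigma/10\},\qquad H_2\geq1\ \text{ in }\{p\geq\sigma/8\}.
\end{equation}
Choose $\tau_*\in(0,1)$ so that \eqref{NH} and \eqref{big} hold for $\tau\leq\tau_*$, and $C_0\tau_*^\delta/\delta\leq\frac14$. The function
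\[E=\frac{C_0}\delta\,(\tau_*^\delta-\tau^\delta)\]
satisfies $0\leq E\leq\frac14$ and $\cN E=-C_0\tau^\delta$.

\emph{Step 3: The solution.} Let $t_*=-\tau_*$. At time $t_*$, choose smooth data with values in $[0,1]$, equal to $0$ where $p\leq\sigma/8$ and to $1$ where $p\geq\sigma/10$. Let $v$ solve $\cL_uv=0$ in $B_1\times(t_*,0)$ with these initial data and with $v=1$ on $\p B_1$. The equation is smooth and uniformly parabolic on $\overline{B_1}\times[t_*,t']$ for each $t'<0$. So $v$ exists, is smooth, and satisfies $0\leq v\leq1$.

In $\{p>\sigma/8\}$, the function $H_1+E$ is a supersolution. It dominates $1-v$ on the parabolic boundary of this region: by \eqref{big} at $t=t_*$ and on $\{p=\sigma/8\}$, and trivially on $\p B_1$. In the same way, $H_2+E$ is a supersolution in $\{p<\sigma/8\}$ that dominates $v$ on the parabolic boundary. The maximum principle gives
\[1-v\leq H_1+\tfrac14\ \text{ in }\{p>\sigma/8\},\qquad v\leq H_2+\tfrac14\ \text{ in }\{p<\sigma/8\}.\]
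At $x=0$ we have $p=\sigma/2$, so $H_2=0$. At $|x|=\tau^{1/200}$ we have $p\geq\sigma/200$, so $H_1=0$. This proves (iii), and with it the theorem. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

We say that a function $f:\R^2\to[0,1]$ has property $(R,\e)$ if
\[f\geq1-\e\ \text{ in }B_{R^{1.1}},\qquad f\leq\e\ \text{ outside }B_R .\]
The next lemma transfers this property to a smaller scale. In this section $C$ denotes absolute constants.

\begin{lem}[Passage to the next scale]\label{stage}
Let $R>0$ be smaller than an absolute constant. Put $\varrho=R^{1.15}$ and $\tau=R^{2.35}$, and let $w$ be given by Lemma \ref{lemw}. There is $N$ such that the following holds for $u(x,t)=w_{Nt}(x)$. If $v$ is a bounded solution of $v_t=U^{ij}D_{ij}v$ on $\R^2\times[0,\tau]$ and $v(\cdot,0)$ has property $(R,\e)$, then $v(\cdot,\tau)$ has property $(R^{1.05},\e+CR^{0.01})$.
\end{lem}

\begin{proof}
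The maximum principle gives $0\leq v\leq1$.

\emph{Step 1: The inner bound.} In $B_{\varrho/R_0}$, which is contained in $B_{R^{1.1}}$, the equation is the heat equation. Comparison there gives
\[1-v\leq\e+R_0^2\varrho^{-2}(|x|^2+4t).\]
For $t=\tau$ and $|x|\leq(R^{1.05})^{1.1}=R^{1.155}$, the right-hand side is at most $\e+CR^{0.01}$.

\emph{Step 2: The averaged equation.} Let $\mathcal A(x,\varphi)$ be the cofactor matrix of $D^2w_\varphi(x)$, and let $\bar{\mathcal A}$ be its mean over $\varphi$. In the plane the cofactor matrix is linear in the Hessian. So $\bar{\mathcal A}$ is the cofactor matrix of $D^2\bar w$. It is divergence-free, and its eigenvalue in the radial direction is $m(r)$.

Let $f$ be smooth and radial, with $0\leq f\leq1$, $f=1$ in $B_R$ and $f=0$ outside $B_{2R}$. Let $\bar z$ be the bounded solution of $\bar z_t=\operatorname{div}(\bar{\mathcal A}D\bar z)$ with $\bar z(\cdot,0)=f$. It is radial, and the standard energy estimates give, at time $\tau$,
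\[\int\bar z^2\,dx\leq CR^2,\qquad\int m|D\bar z|^2\,dx\leq\frac{CR^2}\tau=CR^{-0.35}.\]
Put $r_1=R^{0.8}$. Since $m\geq1/C$, for $r\geq r_1$ we have
\[\bar z(r)^2\leq\frac2r\int_r^\infty|\bar z\,\bar z_r|\,s\,ds\leq CR^{-0.8}\cdot R\cdot R^{-0.175}=CR^{0.025}.\]
For $R^{1.05}\leq r\leq r_1$, the Cauchy-Schwarz inequality and \eqref{m} give
\[|\bar z(r)-\bar z(r_1)|^2\leq CR^{-0.35}\int_r^{r_1}\frac{ds}{s\,m(s)}
\leq CR^{-0.35}\Big(\frac{\varrho^4}{r^4}+r_1^{1/2}\Big)\leq CR^{0.05}.\]
Hence $\bar z(\cdot,\tau)\leq CR^{0.01}$ outside $B_{R^{1.05}}$.

\emph{Step 3: The outer bound.} Let $z$ be the bounded solution of $z_t=\mathcal A^{ij}(x,Nt)D_{ij}z$ with $z(\cdot,0)=f$. Define
\[F(x,t,\varphi)=\int_0^\varphi\big(\mathcal A^{ij}(x,\varphi')-\bar{\mathcal A}^{ij}(x)\big)D_{ij}\bar z(x,t)\,d\varphi' .\]
This function is smooth, periodic in $\varphi$, and compactly supported in $x$. The function $\bar z+N^{-1}F(x,t,Nt)$ has initial value $f$, and it solves the equation for $z$ up to an error $O(1/N)$. Here the constant depends on $R$ but not on $N$. By the maximum principle, $z\to\bar z$ uniformly as $N\to\infty$. Fix $N$ with $|z-\bar z|\leq R^{0.01}$.

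Since $v(\cdot,0)\leq\e+f$, we have $v\leq\e+z$. Step 2 now gives the required bound outside $B_{R^{1.05}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $R_{j+1}=R_j^{1.05}$, with $R_1$ so small that Lemma \ref{stage} applies and $C\sum_jR_j^{0.01}\leq\frac14$. Put $t_j=-\sum_{i\geq j}R_i^{2.35}$. On $[t_j,t_{j+1})$, let $u$ be the function of Lemma \ref{stage} for $R=R_j$, translated in time. By Lemma \ref{lemw}, $\det D^2u\approx1$ and $|u-|x|^2/2|\leq C$, uniformly in $j$.

Start at time $t_1$ from a smooth compactly supported function with property $(R_1,0)$, and solve \eqref{LH} on the successive time intervals. By induction, $v(\cdot,t_j)$ has property $(R_j,\frac14)$. Take $x_j=R_je_1$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec5}

Replace $u$ by $(u-\ell_0)/h$, multiply the equation by $h$, and normalize $S_h$ by John's lemma. This preserves \eqref{L}, the mass $\fm$, and the last term in the desired estimate. We may thus assume that
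\begin{equation}\label{norm}
Q:=Q_1=\{t\leq t_0,\ u<1\},\qquad B_1\subset S_1\subset B_n,\qquad\mu(Q)\leq K_1,\qquad|\bb|\leq K_1,
\end{equation}
where $K_1=K_1(n,K)$. In this section constants depend only on $n$, $\nu$ and $K$. Let $S(t)=\{x:u(x,t)<1\}$. Since $u_t<0$, these sets increase with $t$, and they lie in $B_n$.

\subsection{The Legendre map}
We identify the affine function $\ell(x)=\xi\cdot x+s$ with $(\xi,s)\in\R^{n+1}$. For $w\in C^2(\overline Q)$, let
\[\Phi_w=(Dw,\ w-x\cdot Dw).\]
Thus $\Phi_w(x,t)$ is the affine function tangent to $w(\cdot,t)$ at $x$. The absolute value of the Jacobian of $\Phi_w$ is $|w_t\det D^2w|$.

The map $\Phi_u$ is injective. Indeed, an affine function cannot support $u$ at two different times, because $u_t<0$. It cannot support $u$ at two points at the same time, because $D^2u>0$. Hence
\begin{equation}\label{push}
|\Phi_u(E)|=\mu(E)\qquad\text{for Borel sets }E\subset Q .
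\end{equation}

\begin{lem}[First contact]\label{touch}
Let $w\in C^2(\overline Q)$ with $w\geq u$, and let $z_1=(x_1,t_1)\in Q$. Suppose that $\ell$ is affine, $\ell<1$ on $\overline{S(t_1)}$, and $\ell(x_1)>w(z_1)$. Then there is a point of $Q$ at which $\Phi_w=\ell$, $D^2w\geq0$ and $w_t\leq0$.
\end{lem}

\begin{proof}
The set $\{(x,t)\in\overline Q:t\leq t_1,\ w\leq\ell\}$ is compact and nonempty. On it $u\leq\ell<1$, so it lies in $Q$. Take a point of this set with the least value of $t$.
\end{proof}

\begin{lem}[Gradient bound]\label{grad}
We have $|Du|\leq C$ in $Q\cap\{u\leq\frac78\}$.
\end{lem}

\begin{proof}
Let $z=(x,t)$ belong to this set. The affine functions $\ell$ with $\ell<1$ on $\overline{S(t)}$ and $\ell(x)>u(z)$ form a convex set $\mathcal C\subset\R^{n+1}$. By Lemma \ref{touch} and \eqref{push}, $|\mathcal C|\leq K_1$. On the other hand, $\mathcal C$ contains a ball of radius $c(n)$ about the constant function $\frac{15}{16}$, and its closure contains $\Phi_u(z)$. Therefore $|\mathcal C|\geq c'(n)|Du(z)|$.
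\end{proof}

\subsection{A measure estimate with almost no loss}
Let $\Xi\subset\R^{n+1}$ be an open ball about the constant function $\frac34$. Choose its radius $c(n)$ so that $\frac58<\ell<\frac78$ on $\overline{B_n}$ for all $\ell\in\Xi$. Let $\Xi'$ be the concentric ball with $|\Xi'|=\frac32|\Xi|$, and put
\[\mathcal G=Q\cap\Phi_u^{-1}(\Xi').\]
By \eqref{push}, $\mu(\mathcal G)\leq\frac32|\Xi|$. The set $\mathcal G$ depends on $u$ only.

\begin{lem}[Growth lemma]\label{growth}
There is $\eta\in(0,1)$ with the following property. If $v\in C^2(\overline Q)$ satisfies
\[v\geq0,\qquad Lv\leq g,\qquad\inf_{Q_{1/2}}v<\eta,\qquad\|g\|_{L^{n+1}(Q,\mu)}\leq\eta,\]
then $\mu(\mathcal G\cap\{v<\frac12\})>\frac34|\Xi|$.
\end{lem}

\begin{proof}
Introduce the symmetric $(n+1)\times(n+1)$ matrix and the function
\[\HH=\begin{pmatrix}(D^2u)^{-1/2}D^2v\,(D^2u)^{-1/2}&0\\0&v_t/u_t\end{pmatrix},
\qquad\mathcal J=v+|Dv|+\|\HH\|,\]
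where $\|\cdot\|$ is the operator norm. By \eqref{L}, $Lv=\operatorname{trace}(\mathbf A\HH)+\bb\cdot Dv$ for a matrix $\mathbf A$ with $\nu^{-1}I\leq\mathbf A\leq\nu I$.

\emph{Step 1: Contact sets.} For $1\leq q\leq1/(8\eta)$, let
\[\mathcal K_q=\big\{z\in Q:\ \Phi_{u+qv}\in\Xi,\ \ u\leq\tfrac78,\ \ qv\leq1+\|u\|_{L^\infty(Q)},\ \ I+q\HH\geq0\big\}.\]
There is a point of $Q_{1/2}$ at which $u+qv<\frac58$. So Lemma \ref{touch} applies to $w=u+qv$ and to every $\ell\in\Xi$. The resulting contact point belongs to $\mathcal K_q$, because $u+qv=\ell<\frac78$ there and $u\geq0$. The area formula gives
\begin{equation}\label{area}
|\Xi|\leq\int_{\mathcal K_q}\det(I+q\HH)\,d\mu .
\end{equation}
On $\mathcal K_q$ we have $q|Dv|\leq C$, by Lemma \ref{grad} and the boundedness of $\Xi$. Hence
\[\nu^{-1}\operatorname{trace}(I+q\HH)\leq\operatorname{trace}\big(\mathbf A(I+q\HH)\big)\leq C+q|g|\qquad\text{on }\mathcal K_q .\]
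Since $I+q\HH\geq0$ there, we obtain a constant $M\geq1$ such that
\begin{equation}\label{two}
\begin{aligned}
q\mathcal J&\leq M&&\text{on }\mathcal K_q\cap\{q|g|\leq1\},\\
\det(I+q\HH)&\leq M(q|g|)^{n+1}&&\text{on }\mathcal K_q\cap\{q|g|>1\}.
\end{aligned}
\end{equation}

\emph{Step 2: Choice of the opening.} Fix $\delta=\delta(n)\in(0,\frac12)$ so small that $(1+\delta)^{n+1}<\frac65$ and the closed $(n+2)\delta$-neighborhood of $\Xi$ lies in $\Xi'$. Next, fix an integer $N$ with $(1+M)^{n+1}K_1/N\leq|\Xi|/20$. Put $q_j=(M/\delta)^j$ for $1\leq j\leq N$. Finally, fix $\eta\leq1/(8q_N)$ with $M(q_N\eta)^{n+1}\leq|\Xi|/20$.

The $N$ sets $\{\delta<q_j\mathcal J\leq M\}$ are pairwise disjoint subsets of $Q$. So for some $q=q_j$,
\begin{equation}\label{pigeon}
\mu(\{\delta<q\mathcal J\leq M\})\leq K_1/N .
\end{equation}

\emph{Step 3: Conclusion.} For this $q$, let $E=\mathcal K_q\cap\{q\mathcal J\leq\delta\}$. By \eqref{two}, $\mathcal K_q$ is covered by $E$, the set in \eqref{pigeon}, and $\{q|g|>1\}$. Thus \eqref{area} yields
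\[|\Xi|\leq(1+\delta)^{n+1}\mu(E)+\frac{(1+M)^{n+1}K_1}N+M(q\eta)^{n+1}
\leq(1+\delta)^{n+1}\mu(E)+\frac{|\Xi|}{10}.\]
It follows that $\mu(E)>\frac56\cdot\frac9{10}|\Xi|=\frac34|\Xi|$. On $E$ we have $v\leq\delta<\frac12$ and
\[|\Phi_u-\Phi_{u+qv}|=q\,|(Dv,\ v-x\cdot Dv)|\leq(n+2)\delta .\]
Hence $E\subset\mathcal G\cap\{v<\frac12\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Assume \eqref{norm}, and let
\[O=\osc_Qv+\eta^{-1}\|g\|_{L^{n+1}(Q,\mu)}.\]
We may suppose that $O>0$. Put $\tilde v=(v-\inf_Qv)/O$. Both $\tilde v$ and $1-\tilde v$ are nonnegative, and they solve equations whose right-hand sides have norm at most $\eta$.

Suppose that both had infimum less than $\eta$ on $Q_{1/2}$. By Lemma \ref{growth}, the disjoint sets $\mathcal G\cap\{\tilde v<\frac12\}$ and $\mathcal G\cap\{\tilde v>\frac12\}$ would each have measure greater than $\frac34|\Xi|$. This contradicts $\mu(\mathcal G)\leq\frac32|\Xi|$. Therefore $\osc_{Q_{1/2}}v\leq(1-\eta)O$, which is the assertion.
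\end{proof}

\section{Further remarks and the proof of Corollary \ref{cor}}\label{sec6}

\subsection{Scope of the results}

\begin{rem}[The mass in the first example]
For the potential \eqref{u} we have $u(x,0)\approx|x|^{68}$, and $u\approx|t|$ where $|x|^2\leq|t|$. The sections at the origin therefore satisfy $|S_h|\approx h^{1/34}$ and $\mu(Q_h)\geq h^2/C$. So $\fm(Q_h)\geq h^{-33/34}/C$, which is unbounded as $h\to0$. This is consistent with Theorem \ref{thm3}. That theorem shows that solutions of $\cL_uv=0$ have oscillation tending to zero on the sections at a point whenever $\liminf_{h\to0}\fm(Q_h)<\infty$.
\end{rem}

\begin{rem}[Potentials that are Lipschitz in time]
Suppose that $u$ in \eqref{LH} is $C^2$ and $|u_t|\leq M$. Then $\tilde u=u-(M+1)t$ is a potential, and $U^{ij}D_{ij}-\p_t$ has the form \eqref{L} relative to $\tilde u$. So Corollary \ref{cor}(ii) applies. In Theorem \ref{thm2} it is the rapid rotation that destroys this bound.
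\end{rem}

\begin{rem}[Questions not settled here]
The ratio $\Lambda/\lambda$ in both counterexamples is large, and we do not determine the smallest ratio for which continuity fails. Theorem \ref{thm3} gives oscillation decay, and we do not claim a Harnack inequality under its hypotheses.
\end{rem}

\subsection{Proof of Corollary \ref{cor}}
Fix $h\leq h_0$. Let $\tau$ be the length of the projection of $Q_h$ to the time axis, so that $Q_h\subset S_h\times[t_0-\tau,t_0]$. In this proof, $c$ and $C$ depend only on $n,\lambda,\Lambda,\nu$ and $K$.

\emph{Step 1: $Q_h$ contains a comparable cylinder.} We claim that there is a convex set $S'$ with
\[|S'|\geq2^{-n}|S_h|\qquad\text{and}\qquad S'\times[t_0-c\tau,t_0]\subset Q_h .\]
In case (i), take a point $(x_1,t_0-\tau)\in\overline{Q_h}$ and let $S'=\frac12(x_1+S_h)$. Joint convexity gives $S'\times\{t_0-\tau/2\}\subset Q_h$, and $u_t<0$ gives the claim. In case (ii), we have $\tau\leq h/\lambda$ and $S_{h/2}\times[t_0-h/(2\Lambda),t_0]\subset Q_h$. Take $S'=S_{h/2}$, which contains $\frac12(x_0+S_h)$.

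\emph{Step 2: The mass bound.} Normalize $S'$ to lie between $B_1$ and $B_n$, and replace $u$ by $(u-\ell_0)/h$. On the cylinder of Step 1, the normalized function is convex in $x$ and takes values in $[0,1]$. Its Legendre map is therefore bounded by $C(n)$ for $x\in B_{1/2}$. By \eqref{push}, the normalized measure of $B_{1/2}\times[t_0-c\tau,t_0]$ is at most $C(n)$. Scaling back and using the lower bound in \eqref{pinch}, we obtain $|S_h|^2\tau\leq Ch^{n+1}$. Hence
\[\fm(Q_h)\leq\frac{\Lambda|S_h|^2\tau}{h^{n+1}}\leq C .\]

\emph{Step 3: Iteration.} Since $|Du|\leq K$, the section $S_h$ contains the ball of radius $h/(2K)$ about $x_0$. Thus $h\bb$ takes values in $2K^2(S_h-S_h)$. Theorem \ref{thm3} and Step 2 give
\[\osc_{Q_{h/2}}v\leq\theta\osc_{Q_h}v+Ch\|g\|_{L^\infty}\qquad\text{for all }h\leq h_0 .\]
Iterating this inequality proves the corollary. \qed

\end{document}
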